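\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\title{On infinitely divisible and multistable processes\\ and their semi-martingale decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\LL{\mathbb{L}}
\newcommand\HH{\mathbb{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cZ{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a necessary and sufficient condition for an infinitely divisible process to be a semi-martingale in the filtration of any of its Poisson representations. No symmetry, moment or stationarity assumption is made. When the condition holds, the martingale and finite variation parts can be chosen jointly infinitely divisible. For the smallest of these filtrations, the condition describes exactly the limits of uniformly tight sums of i.i.d.\ semi-martingales. In the natural filtration, we determine the kernels whose multistable processes are semi-martingales for all absolutely continuous stability functions, and we settle the case of trawl processes with an atomless L\'evy measure and no Gaussian part. We also show that the convolution powers of an infinitely divisible law become semi-martingales at a critical exponent, which can be any positive number.
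\end{abstract}

\section{Background on infinitely divisible semi-martingales}

Multistable processes are versions of stable processes whose index depends on time. They go back to Falconer and L\'evy V\'ehel \cite{FL}, see also \cite{FLL,LL}, and serve as models for data, notably financial data, in which the intensity of the jumps is not constant. Stochastic calculus applies to such a model when it is a semi-martingale. Le Gu\'evel, L\'evy V\'ehel and Liu \cite{LLL} established this property for the two multistable L\'evy motions. They also looked for conditions on a kernel $\phi$ under which it holds for
\begin{equation}\label{multi}
X_\alpha(t)=C_{\alpha(t)}^{1/\alpha(t)}\sum_{i\ge1}\gamma_i\,\Gamma_i^{-1/\alpha(t)}\phi(t,V_i),\qquad t\in[0,1].
\end{equation}
The notation is as follows, the three sequences being independent:
\begin{itemize}
\item $\alpha$ takes values in $(0,2)$, and $C_u=(\int_0^\infty x^{-u}\sin x\,dx)^{-1}$;
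\item $\Gamma_1<\Gamma_2<\cdots$ are the points of a Poisson process of rate one on $(0,\infty)$;
\item the $\gamma_i$ are independent fair signs and the $V_i$ are i.i.d.
\end{itemize}
Since $\phi$ is arbitrary, this question contains the corresponding one for symmetric stable processes. It is part of a wider problem: \emph{which infinitely divisible processes are semi-martingales, and what do their decompositions look like?}

The answer is classical for processes with independent increments \cite[II.4.14]{JS}. For Gaussian processes it is due to Jain and Monrad \cite{JM} and Stricker \cite{St}: a Gaussian semi-martingale is a quasi-martingale, and its two parts are jointly Gaussian. The most general non-Gaussian result is that of Basse-O'Connor and Rosi\'nski \cite{BR}, which followed \cite{BP}. They consider $X_t=\int_{(-\infty,t]\times V}\phi(t,u)\Lambda(du)$ in the filtration of the independently scattered measure $\Lambda$. They prove that $X$ is a semi-martingale exactly when it is the sum of a semi-martingale with independent increments and a process of finite variation.

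In that filtration, the whole future of each Poisson term is known from the moment the term appears. This excludes processes as simple as the sum of a Poisson number of Brownian motions, and two examples in \cite{BR} show that the direct analogue of Stricker's theorem fails in general. The natural filtration is harder still, see \cite[Section 2.2.2]{Po}.

Our purpose is to treat all infinitely divisible processes, by letting the Poisson terms be revealed progressively.
\begin{itemize}
\item Theorem \ref{main}, the main result, is a necessary and sufficient condition for the semi-martingale property in any filtration of this kind. It comes with a jointly infinitely divisible decomposition and a description of all admissible kernels.
\item Every infinitely divisible law has a smallest such filtration. Theorem \ref{intrinsic} identifies the resulting class without reference to a representation: it consists of the limits of uniformly tight sums of i.i.d.\ semi-martingales. Under a first moment condition, it also consists of the processes that have a decomposition of Stricker's type on some probability space.
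\item In the natural filtration, Theorem \ref{multith} answers the question of \cite{LLL} for absolutely continuous stability functions, and Theorem \ref{trawl} deals with trawl processes.
\end{itemize}
We do not obtain a criterion that covers the natural filtration of every infinitely divisible process. Theorem \ref{threshold} shows that such a criterion would have to be of another nature, because the answer can change when the L\'evy--Khintchine triplet is multiplied by a constant.

As in \cite{St}, the plan of the main proof is to turn bounds in probability into bounds in mean. In the Poisson case finitely many terms have to be stopped first. For this we adapt to infinite measures a construction of Beiglb\"ock and Siorpaes \cite{BS}.

Section \ref{rep} sets up the representations, Section \ref{general} contains the general results, and Section \ref{appl} is devoted to multistable and trawl processes.

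\section{Poisson representations of infinitely divisible processes}\label{rep}

Time runs in $[0,1]$, and stopping times take values in $[0,1]\cup\{\infty\}$. We write $Y^*=\sup_t|Y_t|$. For a partition $\pi=(t_k)$ of $[0,1]$ we put $\Delta_kY=Y_{t_{k+1}}-Y_{t_k}$, and $\pi_j$ is the dyadic partition of order $j$. A process is called a semi-martingale for $(\cF_t)$ if it has a modification which is one for the usual augmentation. Its \emph{elementary integrals} are the sums $\sum_kH_k\Delta_kY$, where $H_k$ is $\cF_{t_k}$-measurable and $|H_k|\le1$. We use the following facts freely \cite{Bi,DM}.
\begin{itemize}
\item An adapted process $Y$, right-continuous in probability, is a semi-martingale if and only if its elementary integrals are bounded in probability. This is so if $Y$ is a quasi-martingale, that is, if it is integrable and $\sup_\pi\sum_k\E|\E[\Delta_kY|\cF_{t_k}]|<\infty$.
\item The semi-martingale property survives an absolutely continuous change of probability, the addition of an independent $\sigma$-field to the filtration, and the passage to a smaller filtration to which the process is adapted.
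\end{itemize}

\subsection*{Linear processes}

A \emph{basis} consists of:
\begin{itemize}
\item a $\sigma$-finite measure space $(E,\cE,n)$ with a filtration $(\cE_t)$, and a Poisson random measure $N$ with intensity $n$;
\item a centred Gaussian space $\HH$, independent of $N$, with increasing closed subspaces $\HH_t$.
\end{itemize}
The filtration $\cG$ of the basis is the usual augmentation of
\[
\cG_t^\circ=\sigma\big(\HH_t,\ N(B):B\in\cE_t,\ n(B)<\infty\big).
\]
Let $\LL=L^1(n)+L^2(n)$, with the lattice norm $\|h\|_\LL=\inf\{\|h_1\|_1+\|h_2\|_2:h=h_1+h_2\}$. Write $N(h)=\int h\,dN$, and $I(h)=\int h\,d(N-n)$ for $h\in\LL$. Marcus and Rosi\'nski \cite{MR} proved that $\E|I(h)|$ is comparable to the solution $l$ of $\int\min(h^2/l^2,|h|/l)\,dn=1$, which is comparable to $\|h\|_\LL$. By Jensen's inequality and independence it follows that, with absolute constants,
\begin{equation}\label{norm}
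\E|b+G+I(h)|\asymp|b|+\|G\|_2+\|h\|_\LL\qquad(b\in\R,\ G\in\HH,\ h\in\LL).
\end{equation}

If $\int h^2\wedge1\,dn<\infty$, put $J(h)=I(h\1_{|h|\le1})+N(h\1_{|h|>1})$. A \emph{linear variable} is one of the form $b+G+J(h)$. Linear variables form a vector space, and any family of them is infinitely divisible. If $Y=b'+G'+J(h')$, differentiation of the L\'evy--Khintchine formula gives
\begin{equation}\label{ibp}
\E\big[(G+I(h))e^{iY}\big]=\E[e^{iY}]\Big(i\E[GG']+\int h\,(e^{ih'}-1)\,dn\Big).
\end{equation}

Let $Q_t$ and $P_t$ be the orthogonal projections on $\HH_t$ and $L^2(E,\cE_t,n)$. Thus $P_t$ is the conditional expectation on the part of $E$ where $n$ is $\sigma$-finite on $\cE_t$, and is zero elsewhere. It acts as a contraction on $L^1(n)$ and on $\LL$, and commutes with multiplication by bounded $\cE_t$-measurable functions. If $G'\in\HH_t$ and $h'\in L^2(E,\cE_t,n)$ is simple, the right side of \eqref{ibp} is unchanged when $(G,h)$ is replaced by $(Q_tG,P_th)$. Hence
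\begin{equation}\label{cond}
\E[\,b+G+I(h)\mid\cG^\circ_t\,]=b+Q_tG+I(P_th).
\end{equation}
Replacing $\cE_t$ and $\HH_t$ by their right limits does not change $\cG$. Unless we say otherwise, this has been done. Then $P_s\to P_t$ and $Q_s\to Q_t$ strongly as $s\downarrow t$, so \eqref{cond} also holds with $\cG_t$.

A \emph{linear process} is a process, right-continuous in probability, of the form
\begin{equation}\label{lin}
X_t=b_t+G_t+J(f_t),
\end{equation}
where $b$ is deterministic, $G_t\in\HH_t$, and the \emph{kernel} $f$ is an $(\cE_t)$-adapted process on $E$ with c\`adl\`ag paths.

\subsection*{The L\'evy--It\^o representation}

By \cite[Sections 2 and 3]{Ro}, every c\`adl\`ag infinitely divisible process, real or vector valued, has the law of a process \eqref{lin} in which $f$ is the coordinate process on the space of non-zero c\`adl\`ag paths and $n$ is a unique $\sigma$-finite measure, the L\'evy measure. We adjoin to this space a set of infinite measure on which $f=0$, and let $\cE_t$ and $\HH_t$ be generated by $(f_s)_{s\le t}$ and $(G_s)_{s\le t}$. The resulting $\cG$ will be called the \emph{L\'evy--It\^o filtration}. In it one observes separately the past of the Gaussian part and the past of each Poisson path that has left $0$. For a Gaussian process it is the natural filtration.

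Before right limits are taken, $\{f_s=0\text{ for all }s\le t\}$ is an atom of $\cE_t$ of infinite measure. So the sets of finite measure in $\cE_t$ are reached by a monotone class argument from the sets
\begin{equation}\label{cyl}
\{(f_{s_1},\dots,f_{s_r})\in C\},\qquad s_1,\dots,s_r\le t,\quad C\text{ Borel and bounded away from }0.
\end{equation}
For a c\`adl\`ag linear process on any basis, $G$ and the image of $N$ under $f$ form a L\'evy--It\^o representation whose filtration is contained in $\cG$. The L\'evy--It\^o filtration is therefore the smallest filtration of a representation.

The convolution powers of a linear process can be realised on a single basis. Take $E\times\R_+$ with the measure $n\otimes du$ and the $\sigma$-fields $\cE_t\otimes\mathcal B(\R_+)$, and Gaussian spaces isometric to $\HH_t\otimes L^2(\R_+)$. Set
\begin{equation}\label{sheet}
X^u_t=ub_t+G_t\otimes\1_{[0,u]}+J(f_t\otimes\1_{[0,u]}).
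\end{equation}
Then $u\mapsto(X^u_{s_1},\dots,X^u_{s_r})$ is a L\'evy process, and $X^1$ has the law of $X$. Each $X^u$ is right-continuous in probability, since the laws of its increments are convolution powers of those of $X$.

\subsection*{Two estimates}

The first lemma is a form of the Hoffmann-J\o rgensen inequality.

\begin{lem}\label{HJ}
Let $Y=b+G+J(h)$ be a vector of $r$ linear variables, and let $\|\cdot\|$ be a norm on $\R^r$. If $\P(\|Y\|>K)\le1/16$, then
\[
n(\|h\|>2K)\le1\qquad\text{and}\qquad\E\big\|G+I(h\1_{\|h\|\le2K})\big\|\le8K.
\]
\end{lem}

\begin{proof}
Let $S$ be the symmetric L\'evy process such that $S_1$ is the difference of two independent copies of $Y$. Then $\P(\|S_1\|>2K)\le1/8$. Reversing the sign of the first jump of norm greater than $2K$ preserves the law of $S$. Such a jump therefore occurs before time $1$ with probability at most $1/4$. This reads $1-\exp(-2n(\|h\|>2K))\le1/4$ and gives the first bound.

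Let $S'$ be $S$ without these jumps. By symmetry $\P(\|S'_1\|>2K)\le1/4$, and by L\'evy's inequality $\P(\sup_{u\le1}\|S'_u\|>2K)\le1/2$. The strong Markov property gives $\P(\sup_{u\le1}\|S'_u\|>4Kj)\le2^{-j}$, so $\E\|S'_1\|\le8K$. Jensen's inequality removes the symmetrisation.
\end{proof}

\begin{lem}\label{doob}
Let $Y$ be a semi-martingale adapted to a filtration $(\cF_t)$, not necessarily right-continuous, with $\E Y^*<\infty$. Then the sums $\sum_k|\E[\Delta_kY|\cF_{t_k}]|$ are bounded in probability, uniformly in the partition.
\end{lem}

\begin{proof}
As $Y$ is special, there is a stopping time $\sigma$, with $\P(\sigma\le1)$ as small as we wish, such that $Y_{\cdot\wedge\sigma}$ is the sum of a martingale and a process $A$ of integrable variation. The event $\{\sigma\ge t_k\}$ belongs to $\cF_{t_k}$ up to a null set, and
\[
\1_{\sigma\ge t_k}\Delta_kY=\Delta_kY_{\cdot\wedge\sigma}+(Y_{t_{k+1}}-Y_\sigma)\1_{t_k\le\sigma<t_{k+1}}.
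\]
The integral of our sum over $\{\sigma=\infty\}$ is thus at most $\E\int_0^1|dA|+2\E Y^*$.
\end{proof}

\section{Characterisation of infinitely divisible semi-martingales}\label{general}

\subsection{Case of the filtration of a representation}

An $(\cE_t)$-stopping time $\rho$ is called \emph{rare} if $n(\rho\le1)<\infty$. It is then finite for only finitely many points of $N$. We denote by $n_\rho$ the probability $n(\,\cdot\mid\rho\le1)$. Conditions on $n_\rho$ are void if $n(\rho\le1)=0$.

\begin{prop}\label{rare}
Let $X$ be a linear process, $\rho$ a rare stopping time and $w=f\1_{[\rho,1]}$.
\begin{enumerate}
\item If $w$ is an $n_\rho$-semi-martingale, there is a process $\ell$ on $E$, vanishing up to time $\rho$, such that $N(\ell)$ is a $\cG$-local martingale and $N(w-\ell)$ is adapted with finite variation.
\item If $X$ is a $\cG$-semi-martingale, then $w$ is an $n_\rho$-semi-martingale.
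\end{enumerate}
\end{prop}

\begin{proof}
Let $B=\{\rho\le1\}$. We may assume that the points of $N$ in $B$ are the first $N(B)$ terms of an i.i.d.\ sequence $(U_i)$ with law $n_\rho$, independent of $N(B)$, $N|_{B^c}$ and $\HH$.

1. The semi-martingale $w-w_{\cdot\wedge\rho}$ is the sum of a process of finite variation and a local martingale $\ell$ which vanishes up to $\rho$ and has jumps bounded by $1$. Put $\ell=0$ off $B$. Since $\ell_t$ and $w_t$ vanish outside $\{\rho\le t\}$, the processes $N(\ell)$ and $N(w)$ are $\cG$-adapted. Their difference has finite variation.

Let $\mathcal K_t$ be generated by $\HH$, $N|_{B^c}$, $N(B)$ and all the $U_i^{-1}(\cE_t)$. It contains $\cG^\circ_t$. By independence, $N(\ell)=\sum_{i\le N(B)}\ell(U_i)$ is a $\mathcal K$-local martingale. Its jump at $t$ is at most $N(\rho<t)$ in absolute value. If we stop it at the $\cG$-stopping time $\inf\{t:|N(\ell_t)|+N(\rho\le t)>j\}$, it is therefore bounded by $2j$. It is then a martingale for $\mathcal K$, and hence for $\cG$.

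2. The process $X^0=X-N(f\1_B)$ is adapted to $\cG^0_t=\sigma(\HH_t,N(C\setminus B):C\in\cE_t,\ n(C)<\infty)$, and this filtration is independent of $N|_B$. On $\{N(B)=0\}$, each elementary $\cG^0$-integral of $X^0$ coincides with an elementary $\cG$-integral of $X$. Since this event has positive probability and is independent of $\cG^0_1$, the process $X^0$ is a $\cG^0$-semi-martingale. It remains one for $\cG^0_t\vee\sigma(N|_B)$, which contains $\cG^\circ_t$. Consequently the elementary $\cG^\circ$-integrals of $N(f\1_B)=X-X^0$ are bounded in probability.

Let $h_k$ be $\cE_{t_k}$-measurable with $|h_k|\le1$, and let $H_k$ be $N(h_k\1_{\rho\le t_k})$ truncated to $[-1,1]$. On $\{N(B)=1\}$,
\[
\Big|\sum_kH_k\Delta_kN(f\1_B)-\sum_k(h_k\Delta_kw)(U_1)\Big|\le f^*(U_1),
\]
because only the index with $t_k<\rho(U_1)\le t_{k+1}$ contributes. So the elementary integrals of $w$ are bounded in $n_\rho$-probability.
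\end{proof}

\begin{theo}\label{main}
For a linear process $X=b+G+J(f)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is a $\cG$-semi-martingale.
\item[(ii)] There is a rare stopping time $\rho$ such that $w=f\1_{[\rho,1]}$ is an $n_\rho$-semi-martingale, $\bar f=f-w$ takes values in $\LL$, and, with $\bar b_t=\E[X_t-N(w_t)]$,
\begin{equation}\label{crit}
\sup_\pi\sum_k\Big(|\Delta_k\bar b|+\|Q_{t_k}\Delta_kG\|_2+\|P_{t_k}\Delta_k\bar f\|_\LL\Big)<\infty.
\end{equation}
\item[(iii)] $X=M+A$, where $M$ is a $\cG$-local martingale, $A$ is adapted with finite variation, and all $M_t$ and $A_t$ are linear variables. In particular, $(M,A)$ is infinitely divisible.
\end{enumerate}
In this case $\rho$ can be chosen so that, for each $t$, $n$-almost everywhere,
\begin{equation}\label{struct}
f_t=m_t+\int_{(0,t]}g_s\,\kappa(ds)+v_t+w_t.
\end{equation}
Here the four terms are adapted, $m_t\in\LL$ and $P_sm_t=m_s$ for $s\le t$, $\kappa$ is a finite deterministic measure, $\|g_s\|_{L^2(n)}\le1$, and $v$ is c\`adl\`ag with $n$-integrable total variation.
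\end{theo}

Conversely, \eqref{struct} clearly bounds the third sum in \eqref{crit}. It is therefore a complete list of the admissible kernels.

\begin{proof}
It is obvious that (iii) implies (i). Assume (ii). By \eqref{norm} and \eqref{cond}, the process $X-N(w)=\bar b+G+I(\bar f)$ is a quasi-martingale, and it is right-continuous in probability. By Proposition \ref{rare}, $N(w)$ is a semi-martingale. This proves (i). Note that this implication does not use the right-continuity of $(\cE_t)$ and $(\HH_t)$.

From now on we assume (i) and take $X$ c\`adl\`ag.

\medskip\noindent{\bf Removal of the large paths.}
Choose $K$ with $\P(X^*>K)\le1/16$. Apply Lemma \ref{HJ} to $(X_t)_{t\in\pi_j}$ with the maximum norm, and let $j\to\infty$. We get $n(f^*>2K)\le1$, so $\tau=\inf\{t:|f_t|>2K\}$ is rare. For any rare $\rho\le\tau$, put $f^{(\rho)}_t=f_t\1_{t<\rho}$. This function is bounded by $2K$ and belongs to $L^2(n)$. By Proposition \ref{rare},
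\[
X^{(\rho)}:=X-N(f\1_{[\rho,1]})=b^{(\rho)}+G+I(f^{(\rho)})
\]
is a semi-martingale, $b^{(\rho)}$ being deterministic. For $t\in\pi_j$, the functions $f_t^{(\rho)}$ and $f_t\1_{\{\max_{\pi_j}|f|\le2K\}}$ agree on $\{\rho=\infty\}$ and differ by at most $2K$ elsewhere. So Lemma \ref{HJ} also gives
\[
\E\max_{t\in\pi_j}|G_t+I(f^{(\rho)}_t)|\le8K+4Kn(\rho\le1).
\]
Since $X^{(\rho)}$ has bounded paths, $b^{(\rho)}$ is then bounded on the dyadic numbers. It follows that $\E(X^{(\rho)})^*<\infty$.

\medskip\noindent{\bf Stopping along one partition.}
Along $\pi_j$, set $h_{j,k}=P_{t_k}\Delta_kf^{(\tau)}$. By \eqref{cond},
\[
\E[\Delta_kX^{(\tau)}|\cG_{t_k}]=\Delta_kb^{(\tau)}+Q_{t_k}\Delta_kG+I(h_{j,k}).
\]
By Lemma \ref{doob}, the $\ell^1$ norm of this vector is bounded in probability, uniformly in $j$. Apply Lemma \ref{HJ} with this norm, and then \eqref{norm}. We find constants $L$ and $L_1$, independent of $j$, such that the set $B_j=\{\sum_k|h_{j,k}|>L\}$ satisfies
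\begin{equation}\label{disc}
n(B_j)\le1,\qquad\sum_k\Big(\|Q_{t_k}\Delta_kG\|_2+\|h_{j,k}\1_{B_j^c}\|_\LL\Big)\le L_1.
\end{equation}
Let $\rho_j$ be the first $t_k$ for which $\sum_{i\le k}|h_{j,i}|>L$. It is a stopping time, and $\{\rho_j\le1\}=B_j$. For a rare $\sigma$ define, along $\pi_j$,
\[
S_j(\sigma)=\sum_k\|\1_{t_k<\sigma}h_{j,k}\|_\LL,\qquad S'_j(\sigma)=\sum_k\|P_{t_k}\Delta_kf^{(\sigma\wedge\tau)}\|_\LL .
\]
We have $\sum_k\1_{t_k<\rho_j}|h_{j,k}|\le L$. Using the $L^1$ norm on $B_j$ and \eqref{disc} off $B_j$, we obtain $S_j(\rho_j)\le L+L_1$. The identity
\[
\Delta_kf^{(\sigma\wedge\tau)}=\1_{t_k<\sigma}\Delta_kf^{(\tau)}-\1_{t_k<\sigma\le t_{k+1}}f^{(\tau)}_{t_{k+1}}
\]
shows that
\begin{equation}\label{compare}
|S_j(\sigma)-S'_j(\sigma)|\le2Kn(\sigma\le1).
\end{equation}
Moreover $S'_j(\sigma)$ increases with $j$, because $P_s=P_sP_t$ for $s\le t$. Hence
\begin{equation}\label{forward}
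S_j(\rho_l)\le L_2:=L+L_1+4K\qquad\text{for all }l\ge j.
\end{equation}

\medskip\noindent{\bf One stopping time for all partitions.}
We follow the idea of \cite[Section 4]{BS}. The sequence $\1_{B_l}$ is bounded in $L^2(n)$, so it has a weak cluster point $\psi$. By Mazur's lemma there are finite convex combinations $\psi_j=\sum_{l\ge j}\lambda_{j,l}\1_{B_l}$ with $\|\psi_j-\psi\|_2\le2^{-j}$. In particular $\sup_j\psi_j\in L^2(n)$. The stopping time
\[
\sigma=\inf_j\ \inf\Big\{t:\sum_{l\ge j}\lambda_{j,l}\1_{\rho_l\le t}>\tfrac12\Big\}
\]
is finite only where $\sup_j\psi_j>1/2$, so it is rare. For all $j$ and $t$ it satisfies $\1_{t<\sigma}\le2\sum_l\lambda_{j,l}\1_{t<\rho_l}$. As $\LL$ is a Banach lattice, \eqref{forward} yields $S_j(\sigma)\le2L_2$. By \eqref{compare}, $\sup_jS'_j(\sigma)<\infty$.

Take $\rho=\sigma\wedge\tau$ and $\bar X=X^{(\rho)}=\bar b+G+I(\bar f)$. We have bounded the second and third sums of \eqref{crit} along the $\pi_j$. Lemma \ref{doob}, applied to $\bar X$, then bounds the first. So $\sum_k\E|\E[\Delta_k\bar X|\cG_{t_k}]|$ is bounded over partitions with dyadic points. Since $\bar X$ is right-continuous in $L^1$, approximation from the right extends the bound to all partitions. Thus $\bar X$ is a quasi-martingale, which by \eqref{norm} and \eqref{cond} is \eqref{crit}. With Proposition \ref{rare}, this proves (ii).

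\medskip\noindent{\bf The decomposition.}
As $\E\bar X^*<\infty$, we have $\bar X=\bar M+\bar A$, where $\bar M$ is a martingale and $\bar A$ is predictable, starts at $0$ and has integrable variation. For dyadic $t$, the variable $\bar A_t$ is the weak limit in $L^1(\P)$ of $\sum_{t_k<t}\E[\Delta_k\bar X|\cG_{t_k}]$ along $\pi_j$ \cite[Chapter VII]{DM}. These sums lie in $\R+\HH+I(\LL)$, which is a closed subspace of $L^1(\P)$ by \eqref{norm}. So $\bar A_t$ lies in this subspace, first for dyadic $t$ and then for all $t$ by right-continuity. With $\ell$ as in Proposition \ref{rare}, (iii) holds for $M=\bar M+N(\ell)$.

It remains to prove \eqref{struct}. Let $a_t$ be the component of $\bar A_t$ in $\LL$. By \eqref{cond}, $a$ is adapted and $m=\bar f-a$ satisfies $P_sm_t=m_s$. By \eqref{norm}, a suitable multiple $\kappa$ of the measure $\E|d\bar A|$ satisfies $\|a_t-a_s\|_\LL\le\frac12\kappa(s,t]$. Along $\pi_j$ we can thus write
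\[
\Delta_ka=\kappa(t_k,t_{k+1}]\,(g_{j,k}+v_{j,k}),\qquad\|g_{j,k}\|_2\le1,\quad\|v_{j,k}\|_1\le1.
\]
After applying $P_{t_{k+1}}$, we may assume that both functions are $\cE_{t_{k+1}}$-measurable. The functions $\sum_k\1_{(t_k,t_{k+1}]}g_{j,k}$ are bounded in $L^2(\kappa\otimes n)$. So forward convex combinations of them converge in this space to some $g$ with $\|g_s\|_2\le1$. The process $v_t=a_t-\int_{(0,t]}g\,d\kappa$ is adapted, and $\|v_t-v_s\|_1\le\kappa(s,t]$ by Fatou's lemma. Both facts hold first at dyadic times and then at all times by right-continuity. The variation of $v$ along the dyadic numbers is therefore $n$-integrable, and its right limits provide the required version.
\end{proof}

\noindent{\bf Remarks}
\begin{itemize}
\item For $f=0$ we recover the theorems of Jain--Monrad and Stricker.
\item Suppose that each point of $E$ is invisible before some time $\zeta$ and completely known from $\zeta$ on. This is the situation of \cite{BR}, for a random measure without fixed atoms. Then $P_th=h\1_{\zeta\le t}$. So $m_t=m_1\1_{\zeta\le t}$, $I(m)$ has independent increments, and $w$ has finite variation, which is the type of decomposition found there. In general $m$ can be any martingale with values in $\LL$.
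\end{itemize}

\subsection{Case of the L\'evy--It\^o filtration}

We call \emph{divisible semi-martingale} a c\`adl\`ag infinitely divisible process which is a semi-martingale in its L\'evy--It\^o filtration. Theorem \ref{main} expresses this property in terms of the drift, the Gaussian covariance and the L\'evy measure alone. The next theorem shows that this class plays among semi-martingales the role that infinitely divisible laws play on the line.

For each $j$, let $S^j$ be a sum of $j$ i.i.d.\ semi-martingales, with the filtration generated by the summands. The sequence $(S^j)$ is \emph{uniformly tight} if its elementary integrals are bounded in probability uniformly in $j$. This is the usual condition for the convergence of stochastic integrals \cite{JMP}.

\begin{theo}\label{intrinsic}
For a c\`adl\`ag process $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is a divisible semi-martingale.
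\item[(b)] There is a uniformly tight sequence of such sums $S^j$, each having the law of $X$.
\item[(c)] There is a uniformly tight sequence of such sums $S^j$ which converges to $X$ in finite dimensional distributions.
\end{enumerate}
They are implied by the next property, and they imply it when $\E\sqrt{[X]_1}<\infty$.
\begin{enumerate}
\item[(d)] There is a c\`adl\`ag infinitely divisible process $(M,A)$ such that $M+A$ has the law of $X$, $A$ has finite variation, and $M$ is a martingale in the natural filtration of $(M,A)$.
\end{enumerate}
\end{theo}

\begin{proof}
(a)$\Rightarrow$(b). On the basis of \eqref{sheet}, the projections act on the first factor only. So $X^u-X^{u'}$ satisfies (ii), with the stopping time equal to $\rho$ on $E\times(u',u]$ and to $\infty$ elsewhere. All these processes are thus semi-martingales in one filtration. We take $S^j=X^1=\sum_{i\le j}(X^{i/j}-X^{(i-1)/j})$. That (b) implies (c) is obvious.

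(c)$\Rightarrow$(a). By the classical limit theorem for i.i.d.\ arrays, $X$ is infinitely divisible. Also, the sums of the first $\lfloor ju\rfloor$ terms of $S^j$ converge to $X^u_t$ in finite dimensional distributions, jointly in $(u,t)\in[0,1]^2$. Consider integrands $H_k$ that are continuous functions, bounded by $1$, of finitely many $X^u_s$ with $u\le1$ and $s\le t_k$. The corresponding integrals of $X^1$ are limits in law of elementary integrals of $S^j$, so they are bounded in probability. By approximation, $X^1$ is a semi-martingale for $\sigma(X^u_s:u\le1,s\le t)$. The Brownian parts and the jumps of the L\'evy processes $u\mapsto(X^u_{s_1},\dots,X^u_{s_r})$ give the Gaussian part of $X^1$ and the numbers of points in the sets \eqref{cyl}. Hence this filtration contains the L\'evy--It\^o filtration of $X^1$.

(d)$\Rightarrow$(a). We use the L\'evy--It\^o representation of the pair $(M,A)$, before right limits are taken. Fix $s<t$. Since $M_t-M_s$ is integrable and centred, it equals $G+I(h)$ with $G\in\HH$ and $h\in\LL$. Let $Y=b'+G'+J(y)$ be a finite vector of values of $(M,A)$ at times in $[0,s]$. The characteristic function of $Y$ has no zero, so the martingale property and \eqref{ibp} give
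\[
\Psi(\theta):=i\theta\cdot\E[GG']+\int h\,(e^{i\theta\cdot y}-1)\,dn=0\qquad\text{for all }\theta.
\]
Averaging $\Psi(\theta)-\Psi(\theta+\eta)$ over a standard Gaussian vector $\eta$, we get
\[
\int e^{i\theta\cdot y}\,h\,(1-e^{-|y|^2/2})\,dn=0\qquad\text{for all }\theta.
\]
This is the Fourier transform of a finite signed measure, which must vanish. Hence $\int_{\{y\in C\}}h\,dn=0$ whenever $C$ is bounded away from $0$. By dominated convergence the integral in $\Psi$ is zero, and so $\E[GG']=0$. In view of \eqref{cyl}, we have shown that $P_sh=0$ and $Q_sG=0$. By \eqref{cond}, $M$ is a $\cG$-martingale. Thus $M+A$ is a $\cG$-semi-martingale, and also one in its own L\'evy--It\^o filtration, which is smaller.

(a)$\Rightarrow$(d), when $\E\sqrt{[X]_1}<\infty$. We return to the proof of Theorem \ref{main}. There $\E\bar M^*<\infty$, so $\E\sqrt{[\bar X]_1}<\infty$ by Davis' inequality. Hence $\E\sqrt{[N(w)]_1}<\infty$. Conditioning on $N(\rho\le1)=1$ shows that $\sqrt{[w]_1}$ is $n_\rho$-integrable. Therefore $w-w_{\cdot\wedge\rho}$ is special, and by L\'epingle's inequality \cite{Le} its canonical local martingale part $\ell$ is an $H^1$ martingale. With this choice of $\ell$, the process $N(\ell)$ is a martingale for $\mathcal K$, hence for $\cG$. So is $M=\bar M+N(\ell)$, and (d) follows.
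\end{proof}

The proof shows in passing that an infinitely divisible martingale is always a martingale in its L\'evy--It\^o filtration. For semi-martingales this is false, as we see next.

\subsection{Case of the natural filtration}

\begin{theo}\label{threshold}
For every c\`adl\`ag infinitely divisible process $X$ there is $u_c\in[0,\infty]$ such that the convolution power $X^u$ is a semi-martingale in its natural filtration if $u>u_c$, and is not one if $0<u<u_c$. A divisible semi-martingale has $u_c=0$. Every value of $u_c$ in $(0,\infty)$ is attained by a continuous process.
\end{theo}

\begin{proof}
The second assertion is contained in the proof of (a)$\Rightarrow$(b) above.

\medskip\noindent{\bf Monotonicity.}
Let $0<v<u$ and $p=v/u$, and assume that $X^v$ is a semi-martingale. It remains one when the independent process $X^u-X^v$ is added to its filtration. So its elementary integrals are bounded in probability for integrands adapted to $X^u$.

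It is enough to consider integrands that depend on finitely many values of $X^u$. The integrals against $X^u$ and $X^v$ can then be written $\Phi(L_u)\cdot L_u$ and $W=\Phi(L_u)\cdot L_v$, where $L$ is a L\'evy process in some $\R^r$ and $\Phi$ is measurable. Let $\mathcal S$ be generated by the Gaussian part of $L_u$ and by the sizes $x_i$, but not the times, of the jumps of $L$ in $[0,u]$. The L\'evy--It\^o decomposition gives, as in \cite{Ka},
\[
L_v=pL_u+G+\sum_i(\eta_i-p)x_i .
\]
Given $\mathcal S$, the centred Gaussian vector $G$ and the Bernoulli$(p)$ variables $\eta_i$ are independent. So, given $\mathcal S$, the variable $W$ is the constant $p\,\Phi(L_u)\cdot L_u$ plus a sum of independent centred variables whose kurtosis is bounded in terms of $p$. Hence $\E[W^4|\mathcal S]\le K_p\E[W^2|\mathcal S]^2$, with $K_p$ depending only on $p$. The Paley--Zygmund inequality gives $\P(|W|\ge\frac p2|\Phi(L_u)\cdot L_u|\mid\mathcal S)\ge1/(2K_p)$. Thus
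\[
\P(|\Phi(L_u)\cdot L_u|>x)\le2K_p\,\P(|W|>px/2),
\]
and $X^u$ is a semi-martingale.

\medskip\noindent{\bf An example with $u_c=1$.}
The convolution powers of this example will give all the other values. Cut $[0,1)$ into consecutive intervals $T_k$, $k\ge1$, of length $1/(k(k+1))$, and cut $T_k$ into $k$ equal pieces. Let $m_k=2^k$. For $j\le m_k$, let $e_{k,j}$ be a rescaled copy of the $j$th Rademacher function on each piece of $T_k$, and zero elsewhere. Take independent indices $\iota_k$, uniform on $\{1,\dots,m_k\}$, and set
\[
R_t=c_k\int_0^te_{k,\iota_k}(s)\,ds\quad(t\in T_k),\qquad R_1=0,\qquad\text{where }c_k^2|T_k|=2\log m_k.
\]
Since $c_k|T_k|=\sqrt{2\log2/(k+1)}$, the process $R$ is continuous. Let $X$ be the sum of a Brownian motion $B$ and a Poisson$(1)$ number of copies of $R$, all independent. Then $X^u$ is $\sqrt uB$ plus a Poisson$(u)$ number of copies of $R$. Put $Y=\sqrt uB+R$.

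\emph{Case $u>1$.} On $T_k$, the increments of $Y$ have the density
\[
D_k=\frac1{m_k}\sum_{j\le m_k}\exp(\theta_kg_{k,j}-\theta_k^2/2),\qquad\theta_k^2=\frac{2\log m_k}u,
\]
with respect to those of $\sqrt uB$. Here the $g_{k,j}=|T_k|^{-1/2}\int e_{k,j}\,dB$ are independent standard Gaussian variables. For $1<q<u\wedge2$, the inequality of von Bahr and Esseen \cite{BE} gives
\[
\E|D_k-1|^q\le4m_k^{-(q-1)(1-q/u)}.
\]
So $\sum_k\E|D_k-1|<\infty$, and the product of the independent variables $D_k$ converges in $L^1$. The law of $Y$ is therefore absolutely continuous with respect to that of $\sqrt uB$. By induction the same is true with any number of copies of $R$. Hence $X^u$ is a semi-martingale.

\emph{Case $u<1$.} The law of $Y$ is absolutely continuous with respect to that of $X^u$, so it suffices to show that $Y$ is not a semi-martingale. Fix $\vartheta\in(u,1)$ and $x\in(1,\sqrt{\vartheta/u})$. Let $T'_k$ be the union of the first $\lceil\vartheta k\rceil$ pieces of $T_k$, and let $\hat\iota_k$ be the index $j$ that maximises $(u|T'_k|)^{-1/2}\int_{T'_k}e_{k,j}\,dY$. Given $\iota_k$, these variables are Gaussian with variance one. Their mean is zero for $j\ne\iota_k$, and at least $\sqrt{2(\vartheta/u)\log m_k}$ for $j=\iota_k$. Comparing them with $x\sqrt{2\log m_k}$, we find
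\[
\P(\hat\iota_k\ne\iota_k)\le m_k^{1-x^2}+m_k^{-(\sqrt{\vartheta/u}-x)^2}.
\]
Almost surely, then, $\hat\iota_k=\iota_k$ for all large $k$. The integrand $\sum_{k\le l}e_{k,\hat\iota_k}\1_{T_k\setminus T'_k}$ is elementary for the natural filtration of $Y$. Its integral against $B$ has variance at most one. Its integral against $R$ tends to infinity with $l$, because $\sum_kc_k|T_k\setminus T'_k|=\infty$. So the elementary integrals of $Y$ are not bounded in probability.
\end{proof}

\noindent{\bf Remarks}
\begin{itemize}
\item Taking $u_c=3/4$ gives an infinitely divisible semi-martingale whose convolution square root is not a semi-martingale. By Theorem \ref{intrinsic}, it has no decomposition of type (d) on any probability space.
\item That Brownian noise can hide a process which is not a semi-martingale was shown by Cheridito \cite{Ch}, in a Gaussian setting where there is no threshold. The densities $D_k$ are partition functions of Derrida's random energy model \cite{De}. For the link between random shifts and such transitions, see Shamov \cite{Sh}.
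\end{itemize}

\section{Multistable and trawl processes in their natural filtration}\label{appl}

\subsection{Case of multistable processes}

Fix $d\in(1,2]$. In the notation of \eqref{multi}, let $\xi_i(t)=\gamma_i\phi(t,V_i)$ and $\xi=\xi_1$. We assume only that $\xi$ is c\`adl\`ag and that $\E(\xi^*)^p<\infty$ for all $p<d$. Let $\mathcal A$ be the set of absolutely continuous functions $\alpha:[0,1]\to(0,d)$. It is an open subset of a Banach space, for the norm $|\alpha(0)|+\int_0^1|\alpha'|$. Up to a deterministic factor, $X_\alpha$ is the diagonal $Z(t,1/\alpha(t))$ of the stable field
\[
Z(t,z)=\sum_{i\ge1}\Gamma_i^{-z}\xi_i(t),\qquad z>1/d.
\]
Let $\cZ_t=\sigma(Z(s,z):s\le t,\ z>1/d)$. For a partition $\pi$, put
\[
\delta_k=\E[\Delta_k\xi\mid\xi(s),\ s\le t_k].
\]

\begin{theo}\label{multith}
\begin{enumerate}
\item Let $\alpha\in\mathcal A$ satisfy $\min\alpha>1$. Then $X_\alpha$ is a $\cZ$-semi-martingale if and only if
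\begin{equation}\label{mcrit}
\sup_\pi\sum_k\|\delta_k\|_{\alpha(t_{k+1})}<\infty.
\end{equation}
\item For all $\alpha$ in a dense $G_\delta$ subset of $\mathcal A$, the natural filtration of $X_\alpha$ and $\cZ$ have the same usual augmentation on $[0,1)$. For these $\alpha$, Theorem \ref{main}, or \eqref{mcrit} when $\min\alpha>1$, decides the semi-martingale property in the natural filtration.
\item $X_\alpha$ is a semi-martingale in its natural filtration for every $\alpha\in\mathcal A$ if and only if
\[
\sup_\pi\sum_k\|\delta_k\|_p<\infty\qquad\text{for every }p\in(1,d).
\]
\end{enumerate}
\end{theo}

\begin{proof}
Put $\beta=1/\alpha$. The factor $C_{\alpha(t)}^{1/\alpha(t)}$ is positive and absolutely continuous, so we may replace $X_\alpha$ by $Y_t=Z(t,\beta(t))$. By \cite[Section 1.4]{ST}, $Z(t',z)-Z(t,z)$ is symmetric $1/z$-stable with scale $C_{1/z}^{-z}\|\xi(t')-\xi(t)\|_{1/z}$. For fixed $t$, $Z(t,\cdot)$ is almost surely a general Dirichlet series converging for $z>1/d$. It is therefore analytic, and its non-zero terms can be read off one after the other from its behaviour as $z\to\infty$ \cite{HR}. In particular,
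\begin{equation}\label{rc}
Z(t',z')\to Z(t,z)\quad\text{in probability as }t'\downarrow t\text{ and }z'\to z.
\end{equation}

The points $(\Gamma_i,\xi_i)$ form a Poisson measure $N$ with intensity $n=dy\otimes\mathrm{Law}(\xi)$, and $Y$ is the linear process with kernel $y^{-\beta(t)}\xi(t)$. Let $\cE_t=\sigma(y^{-z}\xi(s):s\le t,\ z>1/d)$, without taking right limits. The $\Gamma_i$ are distinct, so they identify the terms of the Dirichlet series across different times. The field up to time $t$ thus determines the pairs $(\Gamma_i,\xi_i|_{[0,t]})$ with $\xi_i|_{[0,t]}\ne0$. Hence $\cZ_t=\cG^\circ_t$ up to null sets.

\medskip
1. Let $c=\min\alpha>1$. By symmetry, $\delta_k=0$ where $\xi$ vanishes on $[0,t_k]$. So \eqref{cond} gives
\begin{equation}\label{mcond}
\E[\Delta_kY|\cZ_{t_k}]=I\big(y^{-\beta(t_{k+1})}\delta_k\big)+I\big((y^{-\beta(t_{k+1})}-y^{-\beta(t_k)})\xi(t_k)\big).
\end{equation}
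For a function $\eta$ of $\xi$ we have $n(|y^{-1/q}\eta|>x)=x^{-q}\E|\eta|^q$. Therefore
\begin{equation}\label{stablenorm}
\|y^{-1/q}\eta\|_\LL\asymp\|\eta\|_q,\qquad\text{uniformly for $q$ in compact subsets of }(1,2).
\end{equation}
Choose $1<p_0<c$ and $\max\alpha<p_1<d$. Then $|y^{-\beta(t_{k+1})}-y^{-\beta(t_k)}|\le C|\Delta_k\beta|(y^{-1/p_0}+y^{-1/p_1})$. The $L^1$ norms of the last terms in \eqref{mcond} thus have a sum bounded uniformly in $\pi$. It follows that \eqref{mcrit} makes $Y$ a quasi-martingale, and by \eqref{rc} a semi-martingale.

For the converse, we use scaling to dispense with the stopping time. Let $h=(y^{-z_k}\eta_k)_k$ be a vector of elements of $\LL$ with $z_k\le1/c$, and let $\|\cdot\|$ be the $\ell^1$ or the $\ell^\infty$ norm. For $s\ge1$, replacing $y$ by $s^cy$ divides $\|h\|$ by at most $s$. Hence $n(\|h\|>2Ks)\le s^{-c}n(\|h\|>2K)$. With Lemma \ref{HJ}, this shows that
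\begin{equation}\label{scale}
\P(\|I(h)\|>K)\le\frac1{16}\quad\text{implies}\quad\E\|I(h)\|\le8K+\frac{4Kc}{c-1}.
\end{equation}
Suppose that $Y$ is a $\cZ$-semi-martingale. With the $\ell^\infty$ norm, \eqref{scale} gives $\E Y^*<\infty$. By Lemma \ref{doob} and \eqref{mcond}, the sums $\sum_k|I(y^{-\beta(t_{k+1})}\delta_k)|$ are bounded in probability. By \eqref{scale} with the $\ell^1$ norm, they are bounded in mean. In view of \eqref{norm} and \eqref{stablenorm}, this is \eqref{mcrit}.

\medskip
2. Fix rationals $s<t$ in $[0,1]$, $z>1/d$ and $\varepsilon>0$. Let $O$ be the set of $\alpha\in\mathcal A$ for which there are $t_1,\dots,t_r\in[s,t]$ and a continuous function $F$ with
\[
\E\Big[1\wedge\big|Z(s,z)-F\big(Z(t_1,1/\alpha(t_1)),\dots,Z(t_r,1/\alpha(t_r))\big)\big|\Big]<\varepsilon.
\]
This set is open, because $Z(t_i,\cdot)$ is continuous. Let us show that it is dense. Take $\alpha\in\mathcal A$ and $0<\eta<d-\max\alpha$. By analytic continuation, $Z(s,z)$ is a measurable function of the variables $Z(s,1/(\alpha(s)+\eta x))$, $0<x<1$. So it is approximated within $\varepsilon/2$, in the above sense, by a continuous function of finitely many of them, corresponding to $x_1,\dots,x_r$. For small $\theta>0$, put
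\[
\alpha_\theta(t')=\alpha(t')+\eta\min\big(1,(t'-s)_+/\theta\big),\qquad t_i=s+\theta x_i.
\]
Then $\alpha_\theta\in\mathcal A$ is at distance $\eta$ from $\alpha$, and $\alpha_\theta(t_i)\to\alpha(s)+\eta x_i$ as $\theta\to0$. By \eqref{rc}, $\alpha_\theta\in O$ for small $\theta$.

By Baire's theorem, the intersection of these countably many sets is a dense $G_\delta$. For $\alpha$ in it, \eqref{rc} shows that $\cZ_s\subset\sigma(Y_{t'}:t'\le t)\subset\cZ_t$ for all $s<t$, up to null sets. This proves the assertion.

\medskip
3. Let $p\in(1,d)$. The open set $\{\alpha\in\mathcal A:\min\alpha>p\}$ meets the set just constructed, so necessity follows from parts 1 and 2.

For sufficiency, let $\alpha\in\mathcal A$ and choose $p$ with $1\vee\max\alpha<p<d$. We use the larger filtration $\sigma(y,\xi(s):s\le t)$ on $E$, and take $\rho=0$ on $\{y\le1\}$ and $\rho=\infty$ elsewhere. Since $\xi$ is a quasi-martingale, $w=y^{-\beta}\xi\1_{y\le1}$ is an $n_\rho$-semi-martingale. By symmetry $\bar b=0$, and
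\[
|P_{t_k}\Delta_k\bar f|\le y^{-1/p}\big(|\delta_k|+C|\Delta_k\beta|\,\xi^*\big).
\]
By \eqref{stablenorm}, condition (ii) of Theorem \ref{main} holds. So $Y$ is a semi-martingale in the filtration of this basis, and hence in its own.
\end{proof}

\noindent{\bf Remarks.} In the following examples $V_1$ is uniform on $[0,1]$.
\begin{itemize}
\item For the field-based multistable L\'evy motion, $\phi(t,x)=\1_{x\le t}$. Then $\xi$ is a martingale and all the $\delta_k$ vanish.
\item For $\phi(t,x)=e^{t-x}\1_{t<x}$, a reverse Ornstein--Uhlenbeck kernel as in \cite{FLL}, the value $\xi(0)$ determines the whole path. So $\|\delta_k\|_q\ge e^{-1}(t_{k+1}-t_k)^{1/q}$, and \eqref{mcrit} fails. For generic $\alpha>1$, $X_\alpha$ is then not a semi-martingale in any filtration. For constant $\alpha$ it is one, because a L\'evy process remains a semi-martingale when its terminal value is revealed \cite{JP}. The exceptional set in part 2 therefore cannot be dropped.
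\item The general theorem of \cite[Section 3.2]{LLL} asserts that a c\`adl\`ag adapted $X_\alpha$, with $\alpha$ of class $C^1$, is a semi-martingale when $\phi$ is bounded and its variation in $t$ is suitably integrable. This is not sufficient. Take $\phi(t,x)=\1_{x\le t<x+1/2}$ and a constant $\alpha>1$. Then $X_\alpha(t)=L_t-L_{(t-1/2)_+}$ for a stable L\'evy motion $L$, and $X_\alpha$ generates the filtration of $L$. The second term is known at time $1/2$ and has infinite variation, so $X_\alpha$ is not a semi-martingale. The argument in \cite{LLL} applies the inequality of \cite{BE} to coefficients which depend on the signs $\gamma_i$ through the integrand. The decompositions of the two L\'evy motions are proved separately there and are not affected.
\end{itemize}

\subsection{Case of trawl processes}

Let $\varpi$ be a finite non-zero measure on $(0,\infty)$ whose tail $a(x)=\varpi(x,\infty)$ is integrable. Let $\lambda$ be an atomless L\'evy measure on $\R$. Take $n=ds\,\varpi(dr)\,\lambda(dy)$ on $\R\times(0,\infty)\times\R$, and
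\[
X_t=J(f_t),\qquad f_t=y\1_{s\le t<s+r},\qquad t\in\R.
\]
This is the trawl process of Barndorff-Nielsen \cite{BN} with trawl function $a$. It has finite variation if $\int_{|y|\le1}|y|\,\lambda(dy)<\infty$, so we assume that this integral is infinite.

\begin{theo}\label{trawl}
$X$ is a semi-martingale on $[0,1]$ for the filtration $\sigma(X_s:-\infty<s\le t)$ if and only if $a$ is absolutely continuous and the function $h=-a'/a$ satisfies
\[
\int_{\{a>0\}}\int_{|y|\le1}\min\big(|yh(x)|,|yh(x)|^2\big)\,\lambda(dy)\,a(x)\,dx<\infty.
\]
For a stable $\lambda$ of index $\alpha\in(1,2)$, this condition reads $\int_{\{a>0\}}|a'|^\alpha a^{1-\alpha}\,dx<\infty$.
\end{theo}

\begin{proof}
The increments of $X$ are those of the difference of two L\'evy processes, which collect the births and the deaths. A point $(s,r,y)$ produces a jump $y$ at $s$ and a jump $-y$ at $s+r$. Almost surely these times are all distinct, and so are the values $|y|$. Births and deaths can therefore be matched, and the filtration of the theorem is that of the basis with $\cE_t=\sigma(f_{t'}:t'\le t)$. The latter is right-continuous, since $f$ is a right-continuous step process.

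The points with $|y|>1$ contribute an adapted process of finite variation, so we may replace $f$ by $f\1_{|y|\le1}$. For any rare $\rho$, the process $f\1_{[\rho,1]}$ then has $n$-integrable variation. By Theorem \ref{main}, $X$ is thus a semi-martingale if and only if $\sup_\pi\sum_k\|P_{t_k}\Delta_kf\|_\LL<\infty$.

Among the points alive at time $t$, the age $x$ and the size $y$ have intensity $a(x)\,dx\,\lambda(dy)$. On these points,
\[
P_t(f_{t+\varepsilon}-f_t)=-\varepsilon\,y\,h_\varepsilon(x),\qquad h_\varepsilon(x)=\frac{a(x)-a(x+\varepsilon)}{\varepsilon\,a(x)},
\]
and the projection vanishes elsewhere. Let $\Phi(z)=\int_{|y|\le1}(\sqrt{1+z^2y^2}-1)\,\lambda(dy)$. This function is convex, $\Phi(0)=0$, and $\Phi(z)/z\to\infty$ as $z\to\infty$. A family of functions $yh_\varepsilon$ is bounded in $\LL$ if and only if the integrals $\int\Phi(h_\varepsilon)\,a\,dx$ are bounded. The integral in the theorem is comparable to $\int\Phi(h)\,a\,dx$.

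If $X$ is a semi-martingale, uniform partitions show that $\sup_j\int\Phi(h_{1/j})\,a\,dx<\infty$. The $h_{1/j}$ are then uniformly integrable for $a\,dx$. A subsequence converges weakly to some $h$, and $\int\Phi(h)\,a\,dx<\infty$ by convexity. Since $\int_x^\infty h_\varepsilon a=\varepsilon^{-1}\int_x^{x+\varepsilon}a\to a(x)$, we get $a(x)=\int_x^\infty ha$, as required.

Conversely, if $a'=-ha$, then $h_\varepsilon(x)$ is the integral of $h(x+\theta)$ against the sub-probability $a(x+\theta)\,d\theta/(\varepsilon a(x))$ on $[0,\varepsilon]$. Jensen's inequality gives $\int\Phi(h_\varepsilon)\,a\,dx\le\int\Phi(h)\,a\,dx$ for all $\varepsilon$, so $X$ is a semi-martingale.
\end{proof}

For example, with $a(x)=(1-x)_+^\theta$ and a stable $\lambda$ of index $\alpha\in(1,2)$, the trawl process is a semi-martingale exactly when $\theta>\alpha-1$.

\end{document}
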